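# The left side of a geodesic: a short proof of Calegari's immersion and face theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari proved that every null-homologous rational chain of geodesics on a compact hyperbolic surface $S$, together with a large multiple of $\partial S$, rationally bounds an immersed surface. He deduced that $\partial S$ lies projectively in the interior of a codimension one face of the stable commutator length ball, dual to the rotation quasimorphism. We give a short proof. When $S$ has boundary, we cut $S$ into a polygon, take the part of the polygon to the left of each segment of the chain, and glue these pieces together. This also bounds the required multiple of $\partial S$ by the word length of the chain. The closed case follows by applying the construction to two-generator subgroups.

## 1. Introduction

### Definitions

Let $S$ be a compact, connected, oriented surface with $\chi(S)<0$. Fix any hyperbolic metric with geodesic boundary, and put $G=\pi_1(S)$.

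A *chain* is a finite real linear combination of elements of $G$, modulo the relations $g^n=ng$ and $hgh^{-1}=g$. Equivalently, it is a combination of oriented primitive closed geodesics, where reversing the orientation changes the sign. Every chain has a unique *reduced form* $\sum t_i\gamma_i$, in which $t_i>0$ and the primitive geodesics $\gamma_i$ are distinct as unoriented curves. The chain is *integral* or *rational* if the $t_i$ are. The null-homologous chains form the vector space $B_1^H(G)$.

An *immersed surface* is a compact oriented hyperbolic surface $T$ with geodesic boundary, possibly disconnected, together with an orientation-preserving isometric immersion $T\to S$. Its boundary, oriented with $T$ on the left, defines a chain $\partial T\in B_1^H(G)$. We call $T$ *reduced* if its boundary covers no geodesic in both directions.

A rational chain $C=\sum t_i\gamma_i$ *rationally bounds* if $nC=\partial T$ for some integer $n\ge1$ and some reduced immersed surface $T$. Thus the boundary of $T$ is an orientation-preserving cover of the $\gamma_i$, of total degree $nt_i$ over $\gamma_i$. This is the notion of rationally bounding a positive immersed surface in [2].

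If $\partial S\ne\emptyset$, fix disjoint simple geodesic arcs $e_1,\dots,e_r$, orthogonal to $\partial S$, which cut $S$ into a disc. They are obtained by straightening any system of arcs that cuts $S$ into a disc. For a closed geodesic $\gamma$, let $\|\gamma\|\ge1$ be the number of times it meets the arcs. This is its cyclically reduced word length in the dual free basis of $G$. On reduced forms, set
$$\Big\|\sum t_i\gamma_i\Big\|=\sum t_i\|\gamma_i\|.$$
This is a norm on chains.

### The theorems

**Theorem 1 (immersion theorem).** *Let $C\in B_1^H(G)$ be rational.*

*(a) If $\partial S\neq\emptyset$, then $C+R\,\partial S$ rationally bounds for every rational $R\ge\|C\|$. If $C$ and $R$ are integral, one can take $n=1$.*

*(b) If $S$ is closed, then $C$ rationally bounds.*

Write $\operatorname{scl}$ for stable commutator length, $D(\phi)$ for the defect of a homogeneous quasimorphism $\phi$, and $\operatorname{rot}_S$ for the rotation quasimorphism, recalled in §4. We say that $\phi$ is *extremal* for $C$ if $D(\phi)>0$ and $\phi(C)=2D(\phi)\operatorname{scl}(C)$.

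**Theorem 2 (face theorem).** *Suppose $\partial S\ne\emptyset$. For every real $C\in B_1^H(G)$ with $\|C\|\le1$,*
$$\operatorname{scl}(\partial S+C)=\tfrac12\operatorname{rot}_S(\partial S+C).\tag{1}$$
*Consequently:*

*(a) The ray through $\partial S$ meets the unit ball of $\operatorname{scl}$ in the interior of a codimension one face $\pi_S$.*

*(b) The face $\pi_S$ is dual to $\operatorname{rot}_S$. That is, $\operatorname{rot}_S$ is extremal for every chain in $\pi_S$. Up to positive scaling and addition of homomorphisms, it is the only extremal quasimorphism for $\partial S$.*

As in [2], interior and codimension are understood by intersecting with finite-dimensional subspaces.

### Previous work

With "sufficiently large" and "sufficiently small" in place of the explicit bounds, Theorem 1 is Calegari's Theorem C, and Theorem 2 consists of his Theorems A and B [2]. See also [3, §4.2]. His is the only earlier proof of the full immersion theorem that I know. It has five steps.

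1. Make each geodesic simple in a finite cover, using Scott's theorem [7].
2. Cut the cover into genus one subsurfaces, and inductively resolve the intersections with the cutting curves.
3. Push curves across boundary components, to reduce to a once-punctured torus.
4. Induct over simple curves in that torus, to reduce to the chains $2[a,b]\pm(a+b-ab)$.
5. Show that these chains bound. This uses a computation of scl, together with pleated surfaces and the rationality theorem [4]. An explicit surface is also exhibited in place of the computer calculation.

The resulting surfaces are assembled by a gluing lemma that uses further finite covers.

Calegari–Louwsma [5] and Walker [9] later proved related theorems for orbifolds with one boundary component, in which an element is *multiplied* by a high power of the boundary element. Marchand [6] extended the connection between immersions and extremality to the relative Gromov seminorm.

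### What is new

For surfaces with boundary, one direct construction (Proposition 3) replaces all five steps and the gluing lemma. It uses no finite covers, subgroup separability, induction, or facts about scl. This case is all that Theorem 2 needs. The construction also gives the threshold $\|C\|$, the conclusion $n=1$, and the uniform neighbourhood in (1), none of which is in [2].

For closed surfaces we retain Scott's theorem and a gluing lemma, which we prove. Steps 2–5 are replaced by the observation that the chains $g+h-gh$ span $B_1^H(G)$, and that each lives in a free subgroup.

Several ideas have antecedents. Calegari and Louwsma [5] also glue regions cut out by geodesic segments, first along partial edges and then along whole ones. Their gluing creates interior vertices, whose angles must be controlled. In ours every vertex stays on the boundary, so any matching of edges works. This freedom resembles Stallings's completion of a graph immersion to a covering [8]. The idea of equalizing boundary degrees in a cover before gluing, and the route from Theorem 1 to Theorem 2, are Calegari's. No result of [2] is assumed.

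## 2. Surfaces with boundary

Suppose $\partial S\ne\emptyset$. Cutting $S$ along $e_1,\dots,e_r$ gives a convex right-angled polygon $P$. Its sides alternate between *boundary sides*, which lie in $\partial S$, and *cut sides* $e_i^+,e_i^-$, the two copies of each $e_i$. Orient $e_i$ to agree with the boundary orientation of $P$ along $e_i^+$.

The surface $S$ is obtained from $\partial S$ by attaching the 1-cells $e_i$ and the 2-cell $P$, whose relative cellular boundary is zero. Hence the classes $[e_i]$ form a basis of $H_1(S,\partial S)$.

**Proposition 3.** *Let $\gamma$ be a finite family of oriented closed geodesics in the interior of $S$, with repetitions allowed, whose total class in $H_1(S,\partial S)$ is zero. Then there is an immersed surface $T$ whose boundary consists of one copy of each member of $\gamma$, together with orientation-preserving covers of components of $\partial S$. The total degree over each component of $\partial S$ is at most $\|\gamma\|$.*

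*Proof.* **The pieces.** The arcs $e_i$ cut $\gamma$ into $\|\gamma\|$ oriented chords of $P$. Each chord joins interior points of two different cut sides. For each chord $c$, take a separate copy $P_c$ of the part of $P$ to the left of $c$, ignoring all other chords.

Call a side of the convex polygon $P_c$ a *seam* if it lies in a cut side of $P$. Two seams are *partial*: they run from the endpoints of $c$ to $\partial S$. Any other seams are *whole* cut sides. The remaining sides of $P_c$ are $c$ and some boundary sides, and they alternate with the seams. In particular, every vertex of $P_c$ lies on exactly one seam.

**Partial seams.** Suppose the chord $c'$ follows $c$ along a member of $\gamma$, which passes from one to the other at $x\in e_i$. We allow $c'=c$. The seam of $P_c$ at the end of $c$ and the seam of $P_{c'}$ at the start of $c'$ have the same image in $S$: the part of $e_i$ that runs leftwards from $x$ to $\partial S$. One lies in $e_i^+$ and the other in $e_i^-$. Glue them. This pairs off all the partial seams.

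**Whole seams.** Let $n_i^\pm$ be the number of pieces that contain the whole side $e_i^\pm$. Regard $\sum_cP_c$ as a 2-chain in $S$. The partial seams cancel in its boundary, so in $H_1(S,\partial S)$ we have
$$0=[\gamma]+\sum_i(n_i^+-n_i^-)[e_i].$$
Since $[\gamma]=0$, it follows that $n_i^+=n_i^-$ for every $i$. Match the whole seams $e_i^+$ with the whole seams $e_i^-$ by any bijection, and glue each pair as in $S$.

**The result.** Let $T$ be the resulting space, with its natural map to $S$. Each seam is glued to exactly one other seam, which comes from the opposite side of the same arc. So the map is an orientation-preserving local isometry across the interior of every seam.

At an endpoint of a seam exactly two corners meet, because each vertex of a piece lies on only one seam. They are either two right angles on $\partial S$ or two supplementary angles on the left of $\gamma$. In both cases they form a half-disc. Thus $T$ is an immersed surface with geodesic boundary.

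The chords join up to form $\gamma$. The boundary sides join up to form orientation-preserving covers of components of $\partial S$. Each of the $\|\gamma\|$ pieces contains a given boundary side at most once, which gives the degree bound. ∎

*Proof of Theorem 1(a).* By scaling $C$ and $R$ together, it suffices to treat integral $C$ and $R$, with $n=1$. Let $\partial_1,\dots,\partial_k$ be the components of $\partial S$, and write
$$C=\gamma+\sum_j b_j\partial_j,\qquad b_j\in\mathbb Z,$$
where $\gamma$ lists, with multiplicity, the interior geodesics in the reduced form of $C$. Then $[\gamma]=0$ in $H_1(S,\partial S)$. Proposition 3 gives a reduced immersed surface $T$ with
$$\partial T=\gamma+\sum_jd_j\partial_j,\qquad 0\le d_j\le\|\gamma\|.$$

The chain $\partial T-C=\sum_j(d_j-b_j)\partial_j$ is null-homologous. The only linear relation among the $[\partial_j]$ in $H_1(S)$ is that their sum vanishes. Hence $\partial T=C+R_0\,\partial S$, where
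$$R_0=d_1-b_1\le\|\gamma\|+|b_1|\le\|C\|\le R.$$
The disjoint union of $T$ and $R-R_0$ copies of $S$ is reduced and has boundary $C+R\,\partial S$. ∎

**Example.** Let $S$ be a one-holed torus. Then $P$ is an octagon with cut sides north, east, south and west, and boundary sides NE, NW, SW and SE. Let the generator $a$ run eastwards and $b$ northwards. The chain $a+b-ab$ gives four pieces.

| Curve | Chord | Whole seams on its left | Boundary sides on its left |
|---|---|---|---|
| $a$ | west → east | north | NW, NE |
| $b$ | south → north | west | NW, SW |
| $(ab)^{-1}$ | north → west | east, south | NE, SE, SW |
| $(ab)^{-1}$ | east → south | none | SE |

Each whole seam occurs once and each boundary side twice. So the pieces form an immersed surface with boundary $a+b-ab+2\,\partial S$. This is the chain for which [2] exhibits a surface in step 5.

## 3. Closed surfaces

Now let $S$ be closed. We use Scott's theorem in its algebraic and geometric forms, which are equivalent by [7, Lemma 1.4].

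**Scott's theorem** [7]. *Every finitely generated subgroup $H\le G$ is an intersection of subgroups of finite index. Every compact subset of $H\backslash\mathbb H^2$ embeds, under the covering projection, in some intermediate finite cover of $S$.*

The next lemma lets us ignore the requirement that surfaces be reduced.

**Lemma 4.** *For any immersed surface $T$, the chain $\partial T$ rationally bounds.*

*Proof.* Let the boundary components of $T$ represent $g_j^{d_j}$, with $g_j$ primitive and $d_j\ge1$. By Scott's theorem there is a finite-index subgroup $K_j$ that contains $g_j^{d_j}$ but no $g_j^m$ with $0<m<d_j$. Choose a finite-index normal subgroup $N$ of $G$ contained in every $K_j$. Then $d_j$ divides the order $o_j$ of $g_j$ in $G/N$.

Pull back to $T$ the cover of $S$ corresponding to $N$. This gives an immersed surface $T'$ with $\partial T'=[G:N]\,\partial T$. A boundary component of $T'$ over the $j$-th boundary component of $T$ covers it with degree $o_j/d_j$. It therefore wraps $o_j$ times around the geodesic of $g_j$. This number depends only on the unoriented geodesic, since order is invariant under conjugation and inversion.

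So if two boundary components of $T'$ cover the same geodesic in opposite directions, they have the same degree, and we can glue them by an isometry compatible with their maps to that geodesic. Their collars lie on opposite sides of it. The result is therefore again an immersed surface, with the same boundary chain. Repeat until the surface is reduced. ∎

*Proof of Theorem 1(b).* We may assume that $C$ is integral. The torsion-free group $H_1(S;\mathbb Z)$ is the free abelian group on $G$ modulo the elements $g+h-gh$. Hence $C$ is a finite sum of chains
$$E=\pm(g+h-gh).$$
By taking disjoint unions and applying Lemma 4, it suffices to show that each such $E$ is the boundary chain of an immersed surface.

Let $H=\langle g,h\rangle$. If $H$ is cyclic, then $E=0$. Otherwise $H$ is a finitely generated nonelementary Fuchsian group without torsion or parabolics. The convex core $\Sigma$ of $H\backslash\mathbb H^2$ is then a compact hyperbolic surface with geodesic boundary and fundamental group $H$. Its boundary is nonempty, because the group of a closed oriented hyperbolic surface needs at least four generators.

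The chain $E$ is null-homologous in $\Sigma$. By Theorem 1(a), there are an integer $R\ge0$ and a surface $T$ immersed in $\Sigma$, hence in $S$, with
$$\partial T=E+R\,\partial\Sigma.$$
By Scott's theorem, $\Sigma$ embeds in a finite cover $S'$ of $S$. The complement $S'\setminus\operatorname{int}\Sigma$ is an immersed surface in $S$ with boundary chain $-\partial\Sigma$. The disjoint union of $T$ and $R$ copies of this complement has boundary chain $E$. ∎

## 4. The face and its dual quasimorphism

Assume again that $\partial S\ne\emptyset$, so that $G$ is free. The holonomy $G\to\mathrm{PSL}_2(\mathbb R)$ lifts to a homomorphism $g\mapsto\tilde g$ into the universal covering group. That group acts on the line covering the circle at infinity $\mathbb R/\mathbb Z$, oriented counterclockwise. Define
$$\tau(u)=\lim_{n\to\infty}\frac{u^n(0)}n,\qquad \operatorname{rot}_S(g)=\tau(\tilde g).$$
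Changing the lift adds a homomorphism to $\operatorname{rot}_S$, and so does not change its values on $B_1^H(G)$.

We use three standard facts.

* **(F1)** The function $\operatorname{scl}$ is a seminorm on $B_1^H(G)$. If a compact oriented surface $T$ without disc or sphere components maps to $S$ with boundary chain $nC$, where $n\ge1$, then $\operatorname{scl}(C)\le-\chi(T)/2n$ [3, §2.6].
* **(F2)** Every homogeneous quasimorphism satisfies $\phi(C)\le2D(\phi)\operatorname{scl}(C)$. This is the easy inequality in Bavard duality [1], [3, §2.6].
* **(F3)** The translation number $\tau$ is a homogeneous quasimorphism of defect at most $1$ [3, §2.3]. Hence so is $\operatorname{rot}_S$.

We also need the classical computation of the Euler number of a hyperbolic surface, whose proof we include.

**Lemma 5.** *Every immersed surface $T$ satisfies $\operatorname{rot}_S(\partial T)=-\chi(T)$.*

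*Proof.* Let $U$ be the universal cover of the unit tangent bundle of $\mathbb H^2$. The universal covering group of $\mathrm{PSL}_2(\mathbb R)$ acts on $U$ as the group of all lifts of orientation-preserving isometries. Its centre is generated by the element $z$ that adds one counterclockwise turn to every vector, and $\tau(z^ku)=k+\tau(u)$.

Since $\partial S\ne\emptyset$, there is a unit vector field $X$ on $S$. It lifts to a section $\tilde X$ of $U$ over the universal cover $\tilde S\subset\mathbb H^2$. Each $g\in G$ has a unique lift $\tilde g$ preserving $\tilde X$. These lifts form a homomorphism, which we use to compute $\operatorname{rot}_S$.

For $g\ne1$, let $g_0$ be the lift obtained by translating continuously along the axis of $g$, starting from the identity. These translations fix the endpoints of the axis, so $\tau(g_0)=0$. They also preserve the unit tangent field of the axis, so $g_0$ preserves each lift of that field to $U$. Comparing such a lift with $\tilde X$ gives $\tilde g=z^kg_0$, where $k$ is the number of counterclockwise turns that $X$ makes relative to the tangent vector along the closed geodesic of $g$. Thus $\operatorname{rot}_S(g)=k$.

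Now pull $X$ back to a nowhere vanishing vector field on $T$. By the Poincaré–Hopf theorem, its total number of turns relative to the tangent of the oriented boundary is $-\chi(T)$. ∎

*Proof of Theorem 2.* Put $\ell=\frac12\operatorname{rot}_S$, a linear functional on $B_1^H(G)$. By (F2) and (F3), $\ell\le\operatorname{scl}$. If $nC'=\partial T$ for an immersed surface $T$, then (F1) and Lemma 5 give
$$\operatorname{scl}(C')\le-\chi(T)/2n=\ell(C').$$
So $\operatorname{scl}=\ell$ on every chain that rationally bounds. Theorem 1(a), with $R=1$, now proves (1) for rational $C$.

Among chains supported on a fixed finite set of geodesics, the null-homologous ones are cut out by rational linear equations. Rational chains are therefore dense in the $\|\cdot\|$-unit ball of this finite-dimensional space. Both sides of (1) are continuous there, so (1) holds for real $C$.

(a) Let $s=\ell(\partial S)=-\chi(S)/2>0$. Since $\ell\le\operatorname{scl}$, with equality at $\partial S$, the hyperplane $\{\ell=1\}$ supports the unit ball of $\operatorname{scl}$. Let
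$$\pi_S=\{C:\operatorname{scl}(C)=\ell(C)=1\}$$
be the corresponding face. By (1), it contains $(\partial S+C)/s$ whenever $\ell(C)=0$ and $\|C\|\le1$. These points form a $\|\cdot\|$-neighbourhood of $\partial S/s$ in the hyperplane. In particular, in every finite-dimensional subspace containing $\partial S$, the face has codimension one and contains $\partial S/s$ in its interior.

(b) Since $\operatorname{rot}_S(\partial S)=2\operatorname{scl}(\partial S)>0$, facts (F2) and (F3) give $D(\operatorname{rot}_S)=1$. Hence $\operatorname{rot}_S$ is extremal for every chain in $\pi_S$.

Conversely, let $\phi$ be extremal for $\partial S$, scaled so that $D(\phi)=1$. Then $\phi(\partial S)=\operatorname{rot}_S(\partial S)$. For $C\in B_1^H(G)$ with $\|C\|\le1$, fact (F2) and equation (1) give
$$\phi(\partial S\pm C)\le2\operatorname{scl}(\partial S\pm C)=\operatorname{rot}_S(\partial S\pm C).$$
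Therefore $\phi(C)=\operatorname{rot}_S(C)$. By scaling, $\phi-\operatorname{rot}_S$ vanishes on all of $B_1^H(G)$. In particular it vanishes on every chain $g+h-gh$, so it is a homomorphism. ∎
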